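\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand\inner[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Rdd}{\mathbb{R}^{2d}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\test}{\mathcal{G}}
\newcommand{\mx}{\mathcal{M}}
\newcommand{\Mv}{M^\infty_{1/v}}

\title[Equivalent norms from arbitrary Cohen's class distributions]{Equivalent norms for modulation spaces from arbitrary Cohen's class distributions}
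\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which members of Cohen's class give equivalent norms for the modulation spaces, without assuming positivity. A tempered kernel does so, for all exponents and all polynomial weights, if and only if it is a Schwartz function and the zero set of its Fourier transform does not support the Fourier transform of any nonzero Wigner distribution. For Schwartz kernels the equivalence on one space implies it on all of them, and it always holds when the kernel has nonzero integral. If the zero set is algebraic, the equivalence fails exactly when this set contains a Lagrangian subspace. The proofs rest on a pointwise Wiener lemma for quadratic time-frequency representations, which also covers kernels of limited decay and general weights.
\end{abstract}
\maketitle

\section{Introduction}

The modulation space norms of Feichtinger \cite{Fe} measure how a signal is spread over the time-frequency plane. They require a picture of the signal in that plane, and the customary one is the \textit{spectrogram} $|V\psi|^2$, where $V$ is the short-time Fourier transform with Gaussian window. For exponents $p,q$ and a weight $m$ one puts
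\[
\|\psi\|_{M^{p,q}_m}=\left(\int_{\Rd}\left(\int_{\Rd}|V\psi(x,\omega)|^p m(x,\omega)^p\,dx\right)^{q/p}d\omega\right)^{1/q}.
\]
The spectrogram is only one of many such pictures. \textit{Cohen's class} \cite{Co} consists of the distributions
\[
Q_a(\psi)=a\ast W(\psi),
\]
where $W(\psi)$ is the Wigner distribution and the \textit{kernel} $a$ is a tempered distribution on $\Rdd$. We would like to know which of them see the same time-frequency concentration as the spectrogram, in the sense that
\begin{equation}\label{eq:equiv}
\|\psi\|_{M^{p,q}_m}\asymp \left\||Q_a(\psi)|^{1/2}\right\|_{L^{p,q}_m}.
\end{equation}

Skrettingland \cite{Sk} proved \eqref{eq:equiv} for $p,q\geq1$ and polynomial weights when $a\neq 0$ is a Schwartz function and $Q_a$ is \textit{positive}, and also for a larger class of positive distributions. Guo and Zhao \cite{GZ} went on to study the optimal conditions in the positive case. Positivity allows one to write $Q_a(\psi)(z)=\|S\pi(z)^*\psi\|_{L^2}^2$ for an operator $S$, and this makes the problem linear. It is a severe restriction, since it excludes every kernel that smooths less than the uncertainty principle demands. An example in \cite[Sec.~7.1]{Sk} shows that \eqref{eq:equiv} can fail without positivity, and the introduction of that paper singles out a description of the admissible kernels as a difficult problem.

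In this paper we give such a description. Let $Z(a)$ be the zero set of $\hat a$. We call a closed set $Z\subset\Rdd$ a \textit{carrier} if it contains the support of $\widehat{W(\psi)}$ for some nonzero $\psi\in\Sch'(\Rd)$. Up to a rotation, $\widehat{W(\psi)}$ is the ambiguity function of $\psi$. Theorems \ref{thm:main} and \ref{thm:classification} contain the following statement.
\begin{quote}
Let $a\in\Sch'(\Rdd)$. Then \eqref{eq:equiv} holds for all $0<p,q\leq\infty$ and all polynomially moderate weights $m$ if and only if $a\in\Sch(\Rdd)$ and $Z(a)$ is not a carrier. If $a\in \Sch(\Rdd)$ and \eqref{eq:equiv} holds for one triple $(p,q,m)$, then it holds for all of them.
\end{quote}
Neither the sign of $Q_a$ nor the nonzero values of $\hat a$ matter. Every carrier contains the origin, so \eqref{eq:equiv} holds for every Schwartz kernel with $\int a\neq0$. This may be compared with the Tauberian theorems of quantum harmonic analysis \cite{We,KLSW,LS}, which concern arbitrary bounded operators in place of signals and require $\hat a$ to have no zeros at all.

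When $\int a=0$ one has to recognize carriers. Theorem \ref{thm:algebraic} does this for algebraic sets, and it may be read as a rigidity theorem for Wigner distributions.
\begin{quote}
Let $P$ be a polynomial on $\Rdd$. There is a nonzero $\psi\in\Sch'(\Rd)$ with $P(D)W(\psi)=0$ if and only if $P$ vanishes on a Lagrangian subspace. Consequently, if $a\in\Sch(\Rdd)$ and $Z(a)$ is algebraic, then \eqref{eq:equiv} fails exactly when $Z(a)$ contains a Lagrangian subspace.
\end{quote}
This applies, for instance, whenever $a$ is a polynomial times a Gaussian. For general zero sets the condition is more delicate: in Section \ref{sec:examples} we meet kernels for which it is decided by the solution of the sphere packing problem in $\R^8$.

After some preliminaries, we introduce in Section \ref{sec:classes} a class of distributions that are bounded pointwise by averages of the spectrogram. It contains the positive distributions for which \eqref{eq:equiv} is proved in \cite{Sk}. In Section \ref{sec:wiener} we show that such a bound can be reversed as soon as the distribution annihilates no signal. This is a nonlinear relative of Sj\"ostrand's version of Wiener's lemma \cite{Sj}. We borrow from that work the idea of absorbing errors on large boxes, and from Beurling \cite{Be} the use of weak limits of translates; the two were combined for Gabor systems in \cite{GOR}. Section \ref{sec:main} contains the characterization. There Plancherel's theorem on $M^4$ lets us pass from the kernel to its zero set without any appeal to spectral synthesis. Section \ref{sec:algebraic} treats algebraic zero sets.

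Two limitations should be pointed out. The lower bounds come from compactness, so their constants are not effective. Also, we do not describe the kernels for which the upper bound in \eqref{eq:equiv} holds on a single space with finite exponents. Our results without hypotheses on $a$ concern scales of spaces.

\subsection*{Notation and conventions}
We write $A\lesssim B$ if $A\leq CB$ for a constant $C$, and $A\asymp B$ if also $B\lesssim A$. Brackets are antilinear in the second argument. The closed ball is $B(z,R)$, and $B_R=B(0,R)$. We use $\hat F(\zeta)=\int F(z)e^{-2\pi i z\cdot\zeta}\,dz$, $D=(2\pi i)^{-1}\nabla$ and $\check F(z)=F(-z)$. The \textit{spectrum} of $F\in\Sch'$ is the support of $\hat F$. For continuous $u\geq0$ we put $\mx_Ru(z)=\max_{B(z,R)}u$. The Weyl operator with symbol $b$ is $L_b$.

\section{Time-frequency analysis}

We refer to \cite{Gr,Fo} for the material in this section. For $z=(x,\omega)\in\Rdd$ let $\pi(z)\psi(s)=e^{2\pi i\omega\cdot s}\psi(s-x)$. With $\varphi_0(s)=2^{d/4}e^{-\pi|s|^2}$ we define $V\psi(z)=\inner{\psi}{\pi(z)\varphi_0}$, so that
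\[
|V(\pi(z)^*\psi)(w)|=|V\psi(z+w)|.
\]

\subsection{Weights and mixed norms}
Throughout, $v\geq1$ is a continuous weight on $\Rdd$, even in $x$ and in $\omega$, with $v(z+w)\leq v(z)v(w)$. Such a weight grows at most exponentially. It satisfies the \textit{GRS condition} of Gelfand, Raikov and Shilov if $v(z)\leq C_\epsilon e^{\epsilon|z|}$ for every $\epsilon>0$. The basic examples are $v_s(z)=(1+|z|)^s$ for $s\geq0$. A positive continuous function $m$ is \textit{$v$-moderate} if $m(z+w)\leq C_mv(w)m(z)$, and \textit{polynomially moderate} if it is $v_s$-moderate for some $s$.

For $0<p,q\leq\infty$ let $Y=L^{p,q}_m$ be the usual weighted mixed-norm space. Then $\|F(\cdot+w)\|_Y\leq C_mv(w)\|F\|_Y$, and $\|\cdot\|_Y^r$ is subadditive for $r=\min(1,p,q)$. If $0<t\leq p,q$ is finite and $\mu$ is a finite positive measure, Minkowski's inequality in $L^{p/t,q/t}$ gives
\begin{equation}\label{eq:minkowski}
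\left\|\Big(\int|F_w|^t\,d\mu(w)\Big)^{1/t}\right\|_Y^t\leq\int\|F_w\|_Y^t\,d\mu(w).
\end{equation}
In particular,
\begin{equation}\label{eq:young}
\left\|\Big(\int\frac{|F(\cdot+w)|^t}{v(w)^t}\,d\mu(w)\Big)^{1/t}\right\|_Y\leq C_m\,\mu(\Rdd)^{1/t}\,\|F\|_Y.
\end{equation}

\subsection{Modulation spaces}
Let $M^1_v=\{\psi\in L^2(\Rd):V\psi\in L^1_v\}$. Its antidual is $\Mv$, normed by $\sup|V\psi|/v$, and $\Sch'(\Rd)=\bigcup_sM^\infty_{1/v_s}$. For $\psi\in\Mv$ we put $\|\psi\|_{M^{p,q}_m}=\|V\psi\|_{L^{p,q}_m}\in[0,\infty]$. We speak of norms also when $p<1$ or $q<1$.

If $|F|\lesssim v$, then $V^*F=\int F(z)\pi(z)\varphi_0\,dz$ belongs to $\Mv$. We have $V^*V=I$ and
\begin{equation}\label{eq:reproducing}
VV^*F(z)=\int K(z,w)F(w)\,dw,\qquad |K(z,w)|=e^{-\pi|z-w|^2/2}.
\end{equation}
As test functions we use $\test=\{V^*F:F\in C_c(\Rdd)\}\subset\Sch(\Rd)$. This space is invariant under time-frequency shifts, and $V\phi$ has Gaussian decay for $\phi\in\test$.

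\begin{lem}\label{lem:bargmann}
\begin{enumerate}[(a)]
\item For $t>0$ and $\psi\in\Mv$ we have $|V\psi(z)|^t\leq C_t\int_{B(z,1)}|V\psi|^t$.
\item Suppose that $\psi_n\in\Mv$ and $|V\psi_n|\leq Cv$ on $B_{R_n}$, where $R_n\to\infty$. Then, along a subsequence, $V\psi_n\to V\psi$ locally uniformly for some $\psi\in\Mv$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $V\psi(x,-\omega)=e^{\pi ix\cdot\omega}e^{-\pi|z|^2/2}H(x+i\omega)$, where $H$ is the Bargmann transform of $\psi$, an entire function. Subharmonicity of $|H|^t$ gives (a) at $z=0$, and the general case follows by shifting $\psi$. In (b), Montel's theorem gives a limit $F$ of the same form with $|F|\leq Cv$. The reproducing formula for entire functions of this growth says that $F=VV^*F$, so we take $\psi=V^*F$.
\end{proof}

\subsection{The Wigner distribution}
The cross-Wigner distribution
\[
W(\psi,\phi)(x,\omega)=\int_{\Rd}\psi(x+y/2)\overline{\phi(x-y/2)}e^{-2\pi i\omega\cdot y}\,dy
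\]
is the image of $\psi\otimes\bar\phi$ under an automorphism of $\Sch'(\Rdd)$, and $W(\psi)=W(\psi,\psi)$. With the Gaussian $\gamma=W(\varphi_0)$ we have $|V\psi|^2=\gamma\ast W(\psi)$. Since $\hat\gamma$ has no zeros, $W(\psi)$ and $|V\psi|^2$ have the same spectrum, and they satisfy the same differential equations with constant coefficients.

For every symplectic matrix $S$ there is an automorphism $U$ of $\Sch'(\Rd)$ with $W(U\psi)=W(\psi)\circ S^{-1}$. Hence \textit{linear symplectic images of carriers are carriers}. Write $\zeta=(\xi,\eta)$ for the variable dual to $(x,\omega)$. The Wigner distribution of a Dirac mass has spectrum $\{\eta=0\}$. It follows that every \textit{Lagrangian subspace}, meaning a $d$-dimensional subspace on which the symplectic form vanishes, is a carrier.

\section{Classes of operators dominated by the spectrogram}\label{sec:classes}

It is convenient to describe Cohen's class by operators. If $a\in\Sch'(\Rdd)$ and $T=L_{\check a}$, then $Q_a(\psi)$ for $\psi\in\Sch(\Rd)$ equals
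\begin{equation}\label{eq:QT}
Q_T(\psi)(z)=\inner{T\pi(z)^*\psi}{\pi(z)^*\psi}.
\end{equation}

Let $0<t\leq2$. We denote by $\dom^t_v$ the set of sesquilinear forms $\inner{T\psi}{\phi}$ on $\Mv$ for which there is a finite positive Borel measure $\mu$ on $\Rdd$ such that
\[
|\inner{T\psi}{\phi}|\leq\rho_0(\psi)\rho_0(\phi),\qquad\text{where}\quad
\rho_z(\psi)=\left(\int\frac{|V\psi(z+w)|^t}{v(w)^t}\,d\mu(w)\right)^{1/t}.
\]
For $T\in\dom^t_v$, formula \eqref{eq:QT} defines $Q_T(\psi)$ for all $\psi\in\Mv$. We have $Q_T(\pi(y)^*\psi)=Q_T(\psi)(y+\cdot)$ and
\begin{align}
|Q_T(\psi)(z)|&\leq\rho_z(\psi)^2,\label{eq:dom}\\
|Q_T(\psi)(z)-Q_T(\phi)(z)|&\leq\rho_z(\psi-\phi)\big(\rho_z(\psi)+\rho_z(\phi)\big).\label{eq:diff}
\end{align}
Dominated convergence shows that $Q_T(\psi)$ is continuous. It also shows that $Q_T(\psi_n)\to Q_T(\psi)$ pointwise whenever $\psi_n$ is bounded in $\Mv$ and $V\psi_n\to V\psi$ pointwise. By \eqref{eq:dom} and \eqref{eq:young}, the upper bound
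\begin{equation}\label{eq:upper}
\left\||Q_T(\psi)|^{1/2}\right\|_{L^{p,q}_m}\lesssim\|\psi\|_{M^{p,q}_m}
\end{equation}
holds for $p,q\geq t$ and all $v$-moderate $m$.

Every $T\in\dom^t_v$ is bounded on $L^2(\Rd)$, so it has a \textit{kernel} $a\in\Sch'(\Rdd)$ with $T=L_{\check a}$. By \eqref{eq:upper} with $p=q=2$ and $m=1$, the function $a\ast\gamma=Q_T(\varphi_0)$ is integrable. Hence $\hat a$ is continuous, and $Z(a)=\{\hat a=0\}$ is a well-defined closed set.

\begin{exmp}[Schwartz kernels]\label{exmp:schwartz}
If $a\in\Sch(\Rdd)$, then $T=L_{\check a}\in\dom^t_{v_s}$ for all $t$ and $s$. Indeed, $\inner{T\pi(z)\varphi_0}{\pi(w)\varphi_0}$ decays rapidly in $(z,w)$, so $T$ is a bounded form on $M^\infty_{1/v_N}$ for every $N$. By Lemma \ref{lem:bargmann}(a) we have $\sup|V\psi|^tv_N^{-t}\lesssim\int|V\psi|^tv_N^{-t}$. We may therefore take for $\mu$ a multiple of $(v_s/v_N)^t\,dz$ with $N$ large.
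\end{exmp}

\begin{exmp}[Nuclear windows]
The operator windows of \cite{Sk} have the form $S=\sum_n\xi_n\otimes\phi_n$ with $\sum_n\|\xi_n\|_{L^2}\|\phi_n\|_{M^1_v}<\infty$. They satisfy
\[
\|S\psi\|_{L^2}\leq\int|V\psi|\sum_n\|\xi_n\|_{L^2}|V\phi_n|\,dz.
\]
Hence $S_1^*S_2\in\dom^1_v$ for any two such windows. The distributions studied in \cite{Sk} correspond to $S_1=S_2$.
\end{exmp}

\begin{exmp}[Filtered spectrograms]\label{exmp:filtered}
If $fv^2\in L^1(\Rdd)$, the form $\inner{T\psi}{\phi}=\int\check f\,V\psi\,\overline{V\phi}$ belongs to $\dom^2_v$ by the Cauchy--Schwarz inequality, and $Q_T(\psi)=f\ast|V\psi|^2$.
\end{exmp}

For $t=2$, domination is forced by the upper bound on the single space $\Mv$.

\begin{prop}\label{prop:grothendieck}
Let $T$ be a sesquilinear form on $M^1_v$ with
\begin{equation}\label{eq:bounded}
|\inner{T\psi}{\phi}|\lesssim\|\psi\|_{\Mv}\|\phi\|_{\Mv}.
\end{equation}
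Then $T$ extends to an element of $\dom^2_v$.
\end{prop}
\begin{proof}
The form $B(F,G)=\inner{TV^*(vF)}{V^*(vG)}$ on $C_c(\Rdd)$ is bounded in the supremum norm, by \eqref{eq:reproducing}. Grothendieck's theorem \cite{Pi} provides, for any such form, a finite positive measure $\mu$ with $|B(F,G)|\leq\|F\|_{L^2(\mu)}\|G\|_{L^2(\mu)}$. Extend $B$ to $L^2(\mu)$. Then $(\psi,\phi)\mapsto B(V\psi/v,V\phi/v)$ belongs to $\dom^2_v$. If $\psi\in M^1_v$, then $V\psi/v$ is a uniform limit of functions $F_n\in C_c$, and $V^*(vF_n)\to\psi$ in $\Mv$. So the new form agrees with $T$ on $M^1_v$.
\end{proof}

\section{A Wiener lemma for Cohen's class}\label{sec:wiener}

A \textit{null signal} of $T$ is a nonzero $\psi$ with $Q_T(\psi)\equiv0$. We now show that null signals are the only obstruction to reversing \eqref{eq:dom}. In this section $v$ need not satisfy the GRS condition. We write
\[
Q_T^\delta(\psi)(z)=\min_{y\in B(z,\delta)}|Q_T(\psi)(y)|.
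\]

\begin{thm}\label{thm:wiener}
Assume that $T\in\dom^t_v$ has no null signal in $\Mv$. Then there are $\delta>0$ and a finite positive measure $\kappa$ such that
\[
|V\psi(z)|^t\leq\int\frac{Q^\delta_T(\psi)(z+w)^{t/2}}{v(w)^t}\,d\kappa(w)\quad\text{ for all }\psi\in\Mv,\ z\in\Rdd.
\]
\end{thm}

We first prove a local estimate with small error terms, and then remove the errors by a Neumann series. After enlarging $\mu$ we may assume that its support is unbounded. Let $\mu_R$ be the restriction of $\mu$ to $\{|w|>R/2\}$, normalized to have mass one.

\begin{lem}\label{lem:local}
Let $T$ be as in Theorem \ref{thm:wiener} and let $\epsilon>0$. There is $R\geq1$ with the following property. If $m$ is $v$-moderate with $C_m=1$ and $\psi\in\Mv$, then the functions $u=m^t|V\psi|^t$ and $h=m^tQ_T^{1/R}(\psi)^{t/2}$ satisfy
\[
u(z)\leq R\int_{B(z,R)}h+\epsilon\,\mx_Ru(z)+\epsilon\int\mx_Ru(z+w)\,d\mu_R(w)\quad\text{ for all }z\in\Rdd.
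\]
\end{lem}
\begin{proof}
Suppose that for each integer $R=n$ there is a counterexample $(m_n,\psi_n,z_n)$. After translating and rescaling we may assume that $z_n=0$ and $m_n(0)=|V\psi_n(0)|=1$. Then $1/m_n\leq v$, and each of the three terms on the right is less than one. This gives
\begin{gather}
\int_{B_n}h_n\leq\frac1n,\qquad |V\psi_n|\leq\epsilon^{-1/t}v\ \text{ on }B_n,\label{eq:l1}\\
\int_{|w|>n/2}\mx_nu_n\,d\mu\leq\epsilon^{-1}\mu(\{|w|>n/2\})\longrightarrow0.\label{eq:l2}
\end{gather}
By Lemma \ref{lem:bargmann}(b) we may assume that $V\psi_n\to V\psi$ locally uniformly, where $|V\psi|\leq\epsilon^{-1/t}v$ and $|V\psi(0)|=1$.

We claim that $\rho_z(\psi_n-\psi)\to0$ uniformly for $z$ in any ball $B_L$. Let $n\geq2L$, and split the integral defining $\rho_z(\psi_n-\psi)^t$ at $|w|=n/2$. For $|w|\leq n/2$ the integrand is at most $2^t\epsilon^{-1}v(z)^t$, and its supremum over $z\in B_L$ tends to zero for each fixed $w$. So this part tends to zero by dominated convergence. For $|w|>n/2$ we have
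\[
\frac{|V\psi_n(z+w)|^t}{v(w)^t}\leq v(z)^t\mx_nu_n(w),\qquad\frac{|V\psi(z+w)|^t}{v(w)^t}\leq\epsilon^{-1}v(z)^t,
\]
and this part tends to zero by \eqref{eq:l2}.

It follows from \eqref{eq:diff} that $Q_T(\psi_n)\to Q_T(\psi)$ locally uniformly. Hence $Q_T^{1/n}(\psi_n)\to|Q_T(\psi)|$ pointwise. Fatou's lemma and \eqref{eq:l1} now give $\int v^{-t}|Q_T(\psi)|^{t/2}=0$. Thus $\psi$ is a null signal, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wiener}]
Cover $B_2$ by balls $B(y_1,1),\dots,B(y_J,1)$. Apply Lemma \ref{lem:local} with $\epsilon=1/(4J)$ and $m=1/v$. Then $U=\mx_Ru$ is bounded, and $\mx_{2R}u(z)\leq\sum_jU(z+Ry_j)$. Taking the maximum of the inequality in the lemma over a ball of radius $R$, we get
\[
U(z)\leq R\int_{B(z,2R)}h+\int U(z+w)\,d\nu(w),\qquad\nu=\epsilon\sum_{j=1}^J\delta_{Ry_j}\ast(\delta_0+\mu_R).
\]
The measure $\nu$ has mass $1/2$. We iterate the inequality, and the remainder tends to zero because $U$ is bounded. The result is
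\[
u(0)\leq U(0)\leq\int h\,d\kappa_0,\qquad\kappa_0=(R\,\mathbf 1_{B_{2R}}\,dz)\ast\sum_{k\geq0}\nu^{\ast k},
\]
where $\kappa_0$ is finite and independent of $\psi$. This is the assertion at $z=0$, with $\delta=1/R$ and $\kappa=v(0)^t\kappa_0$. For general $z$ we apply it to $\pi(z)^*\psi$.
\end{proof}

\begin{cor}\label{cor:norms}
Assume that $T\in\dom^t_v$ has no null signal in $\Mv$. For $t\leq p,q\leq\infty$, every $v$-moderate $m$ and all $\psi\in\Mv$,
\[
\|\psi\|_{M^{p,q}_m}\asymp\left\||Q_T(\psi)|^{1/2}\right\|_{L^{p,q}_m}.
\]
The constants depend on $m$ only through $C_m$. For all sufficiently small $\alpha>0$ we also have
\[
\|\psi\|_{M^{p,q}_m}\asymp\left\|\big(m(\alpha j)|Q_T(\psi)(\alpha j)|^{1/2}\big)_{j\in\Z^{2d}}\right\|_{\ell^{p,q}}.
\]
\end{cor}
\begin{proof}
The first statement follows from \eqref{eq:upper}, Theorem \ref{thm:wiener} and \eqref{eq:young}. For the second, let $\alpha\sqrt d\leq\delta$, and let $F$ be equal to $|Q_T(\psi)(\alpha j)|$ on the cube of side $\alpha$ centred at $\alpha j$. Then
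\[
Q_T^\delta(\psi)(z)^{t/2}\leq F(z)^{t/2}\leq\int\frac{(\mx_\delta|V\psi|)(z+w)^t}{v(w)^t}\,d\mu(w).
\]
Lemma \ref{lem:bargmann}(a) and \eqref{eq:young} give $\|\mx_\delta|V\psi|\|_{L^{p,q}_m}\lesssim\|\psi\|_{M^{p,q}_m}$. Hence $\|F^{1/2}\|_{L^{p,q}_m}\asymp\|\psi\|_{M^{p,q}_m}$, which is the claim.
\end{proof}

\section{The kernels that give equivalent norms}\label{sec:main}

Under the GRS condition, the hypothesis of Corollary \ref{cor:norms} depends only on the zero set of $\hat a$, and it can be tested on any one modulation space. This is our main result.

\begin{thm}\label{thm:main}
Let $v$ satisfy the GRS condition, and let $T\in\dom^t_v$ have kernel $a$. The following are equivalent.
\begin{enumerate}[(a)]
\item For all $t\leq p,q\leq\infty$ and all $v$-moderate $m$,
\[
\|\psi\|_{M^{p,q}_m}\asymp\left\||Q_T(\psi)|^{1/2}\right\|_{L^{p,q}_m}\quad\text{ for }\psi\in\Mv.
\]
\item For some $t\leq p,q\leq\infty$ and some $v$-moderate $m$,
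\begin{equation}\label{eq:lower}
\|\phi\|_{M^{p,q}_m}\lesssim\left\||Q_T(\phi)|^{1/2}\right\|_{L^{p,q}_m}\quad\text{ for }\phi\in\test.
\end{equation}
\item $T$ has no null signal in $M^\infty$.
\item $Z(a)$ is not a carrier.
\end{enumerate}
\end{thm}

The proof is divided into three lemmas. In the first two, $v$ and $T$ are as in the theorem. We begin by showing that null signals may be taken bounded.

\begin{lem}\label{lem:grs}
If $T$ has a null signal in $\Mv$, then it has one in $M^\infty$.
\end{lem}
\begin{proof}
Let $\psi\in\Mv$ be a null signal, and put $\sigma_n(z)=\inf_yv(y)e^{|z-y|/n}$. This function is submultiplicative, and $\sigma_n(z)\leq\min(v(z),v(0)e^{|z|/n})$. The GRS condition gives $v(z)\leq v(y)v(z-y)\leq C_nv(y)e^{|z-y|/n}$, so $v\leq C_n\sigma_n$.

Hence $|V\psi|/\sigma_n$ is bounded. Choose $z_n$ where it is at least half its supremum, and let $\psi_n=\pi(z_n)^*\psi/|V\psi(z_n)|$. These are null signals with $|V\psi_n(0)|=1$ and $|V\psi_n|\leq2\sigma_n\leq2v$. A limit $\psi'$ given by Lemma \ref{lem:bargmann}(b) is again a null signal, and $|V\psi'|\leq2v(0)$.
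\end{proof}

Next we cut off a null signal in the time-frequency plane, to show that it is visible in every modulation space.

\begin{lem}\label{lem:cutoff}
If \eqref{eq:lower} holds for some $t\leq p,q\leq\infty$ and some $v$-moderate $m$, then $T$ has no null signal in $M^\infty$.
\end{lem}
\begin{proof}
\textit{Step 1: we may assume that $m\leq1$.} Convolving $m$ with a nonnegative bump function gives an equivalent weight, so we may assume that $\log m$ is Lipschitz. By the GRS condition, $m(z)e^{-|z|/n}$ attains its maximum at some $z_n$. The weights $m_n=m(z_n+\cdot)/m(z_n)$ are uniformly $v$-moderate, and $m_n(z)\leq e^{|z|/n}$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a $v$-moderate weight $m'\leq1$.

By covariance, \eqref{eq:lower} holds for every $m_n$ with the same constant. For $\phi\in\test$, the function $H=v|V\phi|$ has Gaussian decay, and
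\[
m_n|V\phi|\lesssim H,\qquad m_n|Q_T(\phi)|^{1/2}\lesssim\Big(\int H(\cdot+w)^t\,d\mu(w)\Big)^{1/t}.
\]
The $L^{p,q}$ norms of both majorants outside $B_L$ tend to zero as $L\to\infty$; for the second, use \eqref{eq:minkowski} and dominated convergence. We can therefore pass to the limit, and \eqref{eq:lower} holds for $m'$.

\textit{Step 2: cutting off.} Let $m\leq1$ and $Y=L^{p,q}_m$, and suppose that $\psi\in M^\infty$ is a null signal. For large $R$ put
\[
A_R=\sup_y\|\mathbf 1_{B(y,R)}V\psi\|_Y\in(0,\infty),\qquad G=\mx_{\sqrt d}|V\psi|.
\]
All implied constants below are independent of $R$. A ball of radius $4R$ is covered by boundedly many balls of radius $R$. Together with Lemma \ref{lem:bargmann}(a) and \eqref{eq:young}, this gives
\begin{equation}\label{eq:ball}
\|\mathbf 1_{B(y',3R)}\,G(\cdot+w)\|_Y\lesssim v(w)A_R\quad\text{ for all }y',w\in\Rdd.
\end{equation}
Choose $y$ with $\|\mathbf 1_{B(y,R)}V\psi\|_Y\geq A_R/2$. Let $\chi(z)=\min(1,(2-|z-y|/R)_+)$ and $B=B(y,2R)$. Then
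\begin{equation}\label{eq:chi}
|\chi(z+w)-\chi(z)|\leq\min(1,|w|/R)\big(\mathbf 1_B(z)+\mathbf 1_B(z+w)\big).
\end{equation}

Define $\phi=V^*(\chi V\psi)\in\test$ and $E=V\phi-\chi V\psi$. By \eqref{eq:reproducing},
\[
|E(z)|\leq\int e^{-\pi|w|^2/2}|\chi(z+w)-\chi(z)|\,|V\psi(z+w)|\,dw.
\]
We divide the integral into unit cubes and obtain, with $B'=B(y,3R)$,
\[
|E(z)|\lesssim\frac1R\sum_{j\in\Z^{2d}}e^{-|j|^2}\big(\mathbf 1_{B'}(z)+\mathbf 1_{B'}(z+j)\big)G(z+j).
\]
Now \eqref{eq:ball} and the subadditivity of $\|\cdot\|^r_Y$ give $\|E\|_Y\lesssim A_R/R$. In particular $\|V\phi\|_Y\asymp A_R$ for large $R$.

For fixed $w$, it follows from this estimate, \eqref{eq:ball} and \eqref{eq:chi} that
\[
\|V\phi(\cdot+w)-\chi\,V\psi(\cdot+w)\|_Y\lesssim v(w)A_R\big(R^{-1}+\min(1,|w|/R)\big).
\]
By \eqref{eq:minkowski} and dominated convergence, the function $z\mapsto\rho_z(\phi-\chi(z)\psi)$ has norm $o(A_R)$ in $Y$ as $R\to\infty$. In the same way, $z\mapsto\rho_z(\phi)+\chi(z)\rho_z(\psi)$ has norm $O(A_R)$. Since $\psi$ is a null signal, \eqref{eq:diff} applied to $\phi$ and $\chi(z)\psi$ shows that $|Q_T(\phi)|$ is at most the product of these two functions. Hence $\||Q_T(\phi)|^{1/2}\|_Y=o(A_R)$, which contradicts \eqref{eq:lower}.
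\end{proof}

A bounded function whose spectrum lies in the zero set of $\hat f$ need not be annihilated by convolution with $f$, because spectral synthesis may fail. The next lemma gets around this by moving to $M^4$, where Plancherel's theorem is available.

\begin{lem}\label{lem:zeros}
Let $f\in L^1(\Rdd)$ and $Z=Z(f)$. The following are equivalent.
\begin{enumerate}[(i)]
\item $f\ast|V\psi|^2\not\equiv0$ for every nonzero $\psi\in M^\infty$.
\item There is $g$ with $\hat g\in C_c^\infty(\Rdd\setminus Z)$ such that $g\ast|V\psi|^2\not\equiv0$ for every nonzero $\psi\in\Sch'(\Rd)$.
\item $Z$ is not a carrier.
\end{enumerate}
\end{lem}
\begin{proof}
Assume (i). By Example \ref{exmp:filtered} and Corollary \ref{cor:norms}, with $v=m=1$ and $p=q=4$, there is $c>0$ such that
\[
\big\|f\ast|V\phi|^2\big\|_{L^2}\geq c\,\big\||V\phi|^2\big\|_{L^2}\quad\text{ for }\phi\in\test.
\]
Since $\hat f$ is continuous and vanishes on $Z$ and at infinity, there is $\hat g\in C_c^\infty(\Rdd\setminus Z)$ with $\|\hat f-\hat g\|_\infty\leq c/2$. By Plancherel's theorem,  $g$ satisfies the same inequality with constant $c/2$. The form associated with $g$ lies in $\dom^2_{v_s}$ for every $s$. By Lemmas \ref{lem:cutoff} and \ref{lem:grs} it has no null signal in any $M^\infty_{1/v_s}$, which is (ii).

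If the spectrum of $|V\psi|^2$ lies in $Z$, then $g\ast|V\psi|^2=0$ for any $g$ as in (ii). So (ii) implies (iii). Finally, Wiener's theorem \cite[Thm.~9.3]{Ru} states that if $u\in L^\infty$ and $f\ast u=0$, then the spectrum of $u$ lies in $Z(f)$. So (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (a) implies (b), and (b) implies (c) by Lemma \ref{lem:cutoff}. Lemma \ref{lem:grs} and Corollary \ref{cor:norms} show that (c) implies (a).

To compare (c) and (d), let $f=a\ast\gamma\in L^1(\Rdd)$, so that $Z(f)=Z(a)$. We have
\[
\gamma\ast\gamma\ast Q_T(\psi)=f\ast|V\psi|^2
\]
for $\psi\in\test$, since both sides equal $a\ast\gamma\ast\gamma\ast W(\psi)$. Any $\psi\in M^\infty$ can be approximated by $\psi_n=V^*(\chi_nV\psi)\in\test$, where $\chi_n\in C_c$ increases to $1$. Both $V\psi_n$ and $Q_T(\psi_n)$ converge pointwise and boundedly, so the identity holds on $M^\infty$. As $\hat\gamma$ has no zeros, (c) is condition (i) of Lemma \ref{lem:zeros}, and is therefore equivalent to (d).
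\end{proof}

\begin{cor}\label{cor:mean}
The statements of Theorem \ref{thm:main} hold whenever $\hat a(0)\neq0$.
\end{cor}
\begin{proof}
Choose a Schwartz function $g\geq0$, $g\not\equiv0$, with spectrum in a ball around the origin that misses $Z(a)$. For $\psi\neq0$ we have $g\ast|V\psi|^2\not\equiv0$, so the spectrum of $|V\psi|^2$ is not contained in $Z(a)$.
\end{proof}

We can now remove all hypotheses on the kernel.

\begin{thm}\label{thm:classification}
Let $a\in\Sch'(\Rdd)$, and consider the equivalence \eqref{eq:equiv} for $\psi\in\Sch(\Rd)$.
\begin{enumerate}[(a)]
\item Let $v=v_s$ with $s\geq0$. The equivalence holds for all $2\leq p,q\leq\infty$ and all $v$-moderate $m$ if and only if $T=L_{\check a}$ satisfies \eqref{eq:bounded} on $\Sch(\Rd)$ and $Z(a)$ is not a carrier.
\item The equivalence holds for all $0<p,q\leq\infty$ and all polynomially moderate $m$ if and only if $a\in\Sch(\Rdd)$ and $Z(a)$ is not a carrier. It then holds for all $\psi\in\Sch'(\Rd)$.
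\end{enumerate}
\end{thm}
\begin{proof}
The upper bound in \eqref{eq:equiv} with $p=q=\infty$ and $m=1/v$ gives $|\inner{T\psi}{\psi}|=|Q_a(\psi)(0)|\lesssim\|\psi\|^2_{\Mv}$, and polarization gives \eqref{eq:bounded}. If \eqref{eq:bounded} holds on $\Sch(\Rd)$, then $T$ extends by density to $M^1_v$, and then to an element of $\dom^2_v$ by Proposition \ref{prop:grothendieck}. Part (a) now follows from Theorem \ref{thm:main}.

If \eqref{eq:bounded} holds for every $v_s$, then $\inner{T\pi(z)\varphi_0}{\pi(w)\varphi_0}$ decays rapidly in $(z,w)$. Up to a change of variables, this function is the short-time Fourier transform of the integral kernel of $T$. Hence the integral kernel is a Schwartz function, and so is $a$. Part (b) follows from Example \ref{exmp:schwartz} and Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
The GRS condition cannot be weakened in Theorem \ref{thm:main}. If it fails, then $\lim_{\tau\to\infty}\tau^{-1}\log v(\tau z)$ is a nonzero seminorm bounded by $\log v(z)$. Hence $e^{y\cdot z}\leq v(z)$ for some $y\neq0$. Let $\Lambda$ be a Lagrangian subspace containing $y$. There is $\psi\in\Mv$ with
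\[
|V\psi(z)|=e^{y\cdot z-\pi\operatorname{dist}(z,\Lambda)^2}.
\]
For $\Lambda=\{\omega=0\}$ this is a real exponential, and the general case follows by a unitary rotation of the Bargmann transform. This $\psi$ is a null signal for the distribution $|V\psi(z)|^2-e^{-2|y|^2}|V\psi(z+y)|^2$. So (a) fails, although the kernel has nonzero integral and (d) holds.
\end{rem}

\section{Algebraic zero sets}\label{sec:algebraic}

We have seen that every Lagrangian subspace is a carrier. Among algebraic sets there are no other minimal carriers.

\begin{thm}\label{thm:algebraic}
Let $P$ be a complex polynomial on $\Rdd$ with real zero set $Z$. The following are equivalent.
\begin{enumerate}[(a)]
\item $Z$ is a carrier.
\item $P(D)W(\psi)=0$ for some nonzero $\psi\in\Sch'(\Rd)$.
\item $Z$ contains a Lagrangian subspace.
\end{enumerate}
If these hold, then $\psi$ in (b) may be chosen in $M^\infty$.
\end{thm}

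It is clear that (b) and (c) each imply (a). Lemma \ref{lem:zeros} with $f=P(D)\gamma$ shows that (a) implies (b) with $\psi\in M^\infty$. It remains to deduce (c), and we may assume that $P\neq0$. We will first find a solution that is concentrated near a hyperplane in the time-frequency plane. This forces $Z$ to contain a carrier made of parallel lines, and that allows an induction on $d$.

The first step uses localizations of a polynomial at infinity, as in \cite[Sec.~10.2]{Ho}, together with a maximal function of Peetre's type \cite{Pe}.

\begin{lem}\label{lem:hyperplane}
Assume that $P\neq0$ and that (b) holds. Then there are a unit vector $e\in\Rdd$ and a nonzero $\psi\in\Sch'(\Rd)$ with $P(D)W(\psi)=0$ such that $u=|V\psi|^2$ satisfies
\begin{equation}\label{eq:hyperplane}
|e\cdot z|\,u(z)\leq C_N\sup_y\frac{u(y)}{(1+|z-y|)^{N-1}}
\end{equation}
for all $z\in\Rdd$ and all sufficiently large $N$.
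\end{lem}
\begin{proof}
We first show that every solution satisfies a linear equation. Let $X_j$ denote multiplication by the $j$th coordinate on $\Rd$. Then
\begin{align*}
D_{x_j}W(\psi,\phi)&=W(D_j\psi,\phi)-W(\psi,D_j\phi),\\
D_{\omega_j}W(\psi,\phi)&=W(\psi,X_j\phi)-W(X_j\psi,\phi).
\end{align*}
Hence there are differential operators $A_i,B_i$ with polynomial coefficients such that
\[
P(D)W(\psi,\phi)=\sum_{i=1}^nW(A_i\psi,B_i\phi)\quad\text{ for all }\psi,\phi.
\]
With $n$ minimal, both families $(A_i)$ and $(B_i)$ are linearly independent. Moreover $n\geq1$, since $P(D)\gamma\neq0$. If $P(D)W(\psi)=0$, then $\sum_iA_i\psi\otimes\overline{B_i\psi}=0$. So either the $A_i\psi$ are linearly dependent, or $B_1\psi=0$. In both cases $L_b\psi=0$ for some polynomial $b\neq0$.

Among all pairs with $\psi\neq0$, $b\neq0$, $P(D)W(\psi)=0$ and $L_b\psi=0$, choose one for which $k=\deg b$ is minimal. Then $k\geq1$. Fix a norm on the polynomials of degree at most $k$, and write $b_j$ for the homogeneous part of $b$ of degree $j$. The part of $b(y+\cdot)$ of degree $k$ is $b_k$, and the part of degree $k-1$ is $b_{k-1}+y\cdot\nabla b_k$. Since $y\mapsto y\cdot\nabla b_k$ is a nonzero linear map, there is a unit vector $e$ with
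\begin{equation}\label{eq:e}
|e\cdot y|\lesssim1+\|b(y+\cdot)\|.
\end{equation}

Let $N$ be so large that $u\lesssim v_N$. Call $y$ \textit{good} if $u(y)>0$ and $u(y+w)\leq2v_N(w)u(y)$ for all $w$. We claim that $\|b(y+\cdot)\|$ is bounded on the good points. Suppose that it tends to infinity along good points $y_n$, and put
\[
\psi_n=\frac{\pi(y_n)^*\psi}{u(y_n)^{1/2}},\qquad b^{(n)}=\frac{b(y_n+\cdot)}{\|b(y_n+\cdot)\|}.
\]
Then $P(D)|V\psi_n|^2=0$, and $L_{b^{(n)}}\psi_n=0$ by the covariance of the Weyl calculus. We also have $|V\psi_n|^2\leq2v_N$ and $|V\psi_n(0)|=1$. By Lemma \ref{lem:bargmann}(b) and dominated convergence, we may assume that $\psi_n\to\psi'\neq0$ and $|V\psi_n|^2\to|V\psi'|^2$ as tempered distributions. We may also assume that $b^{(n)}\to b'$, where $\|b'\|=1$ and $\deg b'<k$. Both equations pass to the limit, which contradicts the minimality of $k$. This proves the claim, and by \eqref{eq:e} the function $|e\cdot y|$ is bounded on the good points.

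Given $z$, choose $y$ at which $u(y)/v_N(y-z)$ is at least half its supremum. Then $y$ is good, by the submultiplicativity of $v_N$, and $u(z)\leq2u(y)/v_N(y-z)$. Since $|e\cdot z|\leq|e\cdot y|+|z-y|$, we obtain \eqref{eq:hyperplane}.
\end{proof}

\begin{lem}\label{lem:cylinder}
With $e$ as in Lemma \ref{lem:hyperplane}, the algebraic set $Z'=\{\zeta:\zeta+\R e\subset Z\}$ is a carrier.
\end{lem}
\begin{proof}
The set $Z'$ is the zero set of a polynomial $P'$, namely the sum of the squared moduli of the coefficients of $\tau\mapsto P(\zeta+\tau e)$. Suppose that $Z'$ is not a carrier. Lemma \ref{lem:zeros} with $f=P'(D)\gamma$ gives a function $g$ such that $\hat g$ is smooth, its support $\Gamma$ is compact and disjoint from $Z'$, and the filtered spectrogram defined by $g$ has no tempered null signal.

Let $u$ be as in Lemma \ref{lem:hyperplane}, with $u\lesssim v_s$, and fix $M>s+d+1$. Choose a nonzero Schwartz function $\theta\geq0$ with spectrum in $B_1$, and put $\chi=\theta\ast v_M^{-1}$. Then $\chi\asymp v_M^{-1}$ and $|\nabla\chi|\lesssim\chi$. For $R\geq1$ the functions $\chi_R=\chi(\cdot/R)$ satisfy, uniformly in $R$,
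\begin{align*}
\chi_R(z)&\lesssim v_M(w)\chi_R(z+w),\\
|\chi_R(z)-\chi_R(z+w)|&\lesssim R^{-1}v_{M+1}(w)\chi_R(z+w).
\end{align*}
Put $u_R=\chi_Ru$, a nonzero element of $L^2(\Rdd)$. Apply Corollary \ref{cor:norms} with $t=2$, $p=q=4$, $v=v_{M/2}$ and $m=\chi_R^{1/2}$. Together with the second estimate above, it gives
\begin{equation}\label{eq:contra}
\|u_R\|_{L^2}\lesssim\|\chi_R\,(g\ast u)\|_{L^2}\lesssim\|g\ast u_R\|_{L^2}+R^{-1}\|u_R\|_{L^2}.
\end{equation}
We will contradict this by showing that $\|g\ast u_R\|_{L^2}=o(\|u_R\|_{L^2})$.

Use \eqref{eq:hyperplane} with $N>M+d+1$, and Lemma \ref{lem:bargmann}(a) with exponent $4$. This yields
\[
|e\cdot z|^2u_R(z)^2\lesssim\int\frac{u_R(y)^2}{(1+|z-y|)^{2(N-M-1)}}\,dy.
\]
Integration in $z$ and Plancherel's theorem give, uniformly in $R$,
\begin{equation}\label{eq:sobolev}
\|\partial_e\widehat{u_R}\|_{L^2}\lesssim\|u_R\|_{L^2}.
\end{equation}

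On the other hand, $\widehat{u_R}$ is supported in $Z+B_{1/R}$. Let $\epsilon_R$ be the supremum, over all lines parallel to $e$, of the length of the part of the line that lies in $\Gamma\cap(Z+B_{1/R})$. We claim that $\epsilon_R\to0$. If not, there are $c>0$, $R_n\to\infty$ and $\zeta_n\to\zeta$ in $\Gamma$ such that the sets
\[
\{\tau\in\R:\zeta_n+\tau e\in\Gamma\cap(Z+B_{1/R_n})\}
\]
have measure at least $c$. They lie in a fixed interval, so a set of $\tau$ of positive measure belongs to infinitely many of them. For these $\tau$ we have $P(\zeta+\tau e)=0$. Hence $\zeta\in Z'$, which is impossible because $\zeta\in\Gamma$.

For $F\in H^1(\R)$ we have $\sup|F|^2\leq\int(|F|^2+|F'|^2)$. Applying this on the lines parallel to $e$ and using \eqref{eq:sobolev}, we find
\[
\|g\ast u_R\|_{L^2}^2\lesssim\int_\Gamma|\widehat{u_R}|^2\leq\epsilon_R\left(\|\widehat{u_R}\|_{L^2}^2+\|\partial_e\widehat{u_R}\|_{L^2}^2\right)\lesssim\epsilon_R\|u_R\|_{L^2}^2.
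\]
This contradicts \eqref{eq:contra} for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
We show that (a) implies (c) by induction on $d$. By Lemma \ref{lem:cylinder} we may replace $Z$ by $Z'$, and so assume that $Z$ is invariant under translation along a line. After a symplectic change of coordinates this line is the $\xi_1$-axis. Write $\zeta=(\xi_1,\eta_1,\zeta')$ with $\zeta'\in\R^{2d-2}$. We may then take $P=P(\eta_1,\zeta')$ to be independent of $\xi_1$.

The zero set of $P_n(\eta_1,\zeta')=P(\eta_1/n,\zeta')$ is the image of $Z$ under the symplectic map $(\xi_1,\eta_1,\zeta')\mapsto(\xi_1/n,n\eta_1,\zeta')$, so it is a carrier. Hence there are nonzero $\psi_n\in M^\infty$ with $P_n(D)|V\psi_n|^2=0$. After shifting and rescaling, $|V\psi_n|\leq2$ and $|V\psi_n(0)|=1$. Lemma \ref{lem:bargmann}(b) gives a limit $\psi$ with
\[
P_\infty(D_{z'})|V\psi|^2=0,\qquad|V\psi(0)|=1,\qquad\text{where }P_\infty(\zeta')=P(0,\zeta').
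\]

If $d=1$, then $P_\infty$ is a constant, which must be zero. So $Z$ contains the Lagrangian line $\{\eta_1=0\}$.

If $d>1$, we restrict the equation to $x_1=\omega_1=0$. There $V\psi$ is the short-time Fourier transform of a nonzero distribution on $\R^{d-1}$, obtained by pairing $\psi$ with the Gaussian in the first variable. Hence the zero set of $P_\infty$ is a carrier in $\R^{2d-2}$, and by induction it contains a Lagrangian subspace $\Lambda'$. Then $\{(\xi_1,0,\zeta'):\xi_1\in\R,\ \zeta'\in\Lambda'\}$ is a Lagrangian subspace contained in $Z$.
\end{proof}

Combining this with Theorem \ref{thm:main} gives an explicit criterion.

\begin{cor}\label{cor:algebraic}
Let $a\in\Sch(\Rdd)$, and assume that $Z(a)$ is algebraic. If $Z(a)$ contains no Lagrangian subspace, then \eqref{eq:equiv} holds for all $0<p,q\leq\infty$ and all polynomially moderate $m$. Otherwise it holds for no such $p,q,m$.
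\end{cor}

\section{Examples: Distributions that change sign}\label{sec:examples}

\begin{exmp}[Smoothed Wigner distributions]
Let $a(z)=\epsilon^{-2d}e^{-\pi|z|^2/\epsilon^2}$. The distribution $Q_a$ is positive only when $\epsilon^2\geq1/2$, but by Corollary \ref{cor:mean} it satisfies \eqref{eq:equiv} for every $\epsilon>0$. The same is true of the smoothed pseudo-Wigner distributions, with $a(x,\omega)=a_1(x)a_2(\omega)$ for Schwartz functions $a_1,a_2$ of nonzero integral.
\end{exmp}

\begin{exmp}[Hermite windows]
Let $V_{h_j}$ be the short-time Fourier transform whose window is the Hermite function $h_j$. A finite sum
\[
Q(\psi)=\sum_{j,k}c_{jk}V_{h_j}\psi\,\overline{V_{h_k}\psi}
\]
has a kernel with $\hat a=P\hat\gamma$ for a polynomial $P$, so Corollary \ref{cor:algebraic} decides every such case. For $d=1$, the equivalence fails exactly when $P$ vanishes on a line through the origin.

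For $\sum_jc_j|V_{h_j}\psi|^2$ in dimension one, $P$ is a linear combination of Laguerre polynomials in $\pi|\zeta|^2$. It is radial, and nonzero unless all $c_j$ vanish. Every nontrivial combination therefore gives equivalent norms, whatever the signs. This includes $|V_{h_0}\psi|^2-|V_{h_1}\psi|^2$, which has integral zero for every $\psi\in L^2(\R)$. In contrast, $\operatorname{Re}(V_{h_0}\psi\,\overline{V_{h_1}\psi})$ corresponds to a real linear form $P$ and never gives an equivalent norm.
\end{exmp}

Theorem \ref{thm:algebraic} does not extend to all closed sets. The spectrogram of the Dirac comb $\sum_{k\in\Z^d}\delta_k$ is $\Z^{2d}$-periodic, so every lattice $S\Z^{2d}$ with $S$ symplectic is a carrier. Our last example shows that such lattices can determine a sharp threshold. The self-duality argument in it goes back to Price and Hofstetter \cite{PH}. Its combination with the linear programming bound of Cohn and Elkies \cite{CE} appears for bosonic codes in \cite{Bu}.

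\begin{exmp}[The $E_8$ lattice]
Let $d=4$, and let $a\in\Sch(\R^8)$ be such that $\hat a(\zeta)\neq0$ precisely when $0<|\zeta|<r_0$. We claim that \eqref{eq:equiv} holds if and only if $r_0>\sqrt2$.

The lattice $E_8$ is isometric to $S\Z^8$ for a symplectic matrix $S$, see the appendix of Conway and Sloane to \cite{BS}. Its shortest nonzero vectors have length $\sqrt2$, so $Z(a)$ is a carrier if $r_0\leq\sqrt2$.

Now let $r_0>\sqrt2$. Viazovska \cite{Vi} constructed a real radial function $F\in\Sch(\R^8)$ with $F(0)=\hat F(0)=1$, $\hat F\geq0$, and $F(\zeta)\leq0$ for $|\zeta|\geq\sqrt2$. Choose $1<\lambda<r_0/\sqrt2$, and put $F_\lambda=F(\cdot/\lambda)$ and $G=\widehat{F_\lambda}-F_\lambda$. Then $\hat G=-G$, $G(0)=\lambda^8-1>0$, and $G\geq0$ outside $B_{\lambda\sqrt2}$.

For $\phi\in\test$, the function $H=|\widehat{W(\phi)}|^2$ is a rotated squared ambiguity function, and so it satisfies the classical identity $\hat H(\xi,\eta)=H(-\eta,\xi)$. Since $G$ is radial, $\int GH=\int\hat G\hat H=-\int GH$, so this integral vanishes. For small $\epsilon>0$ it follows that
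\[
\int_{B_\epsilon}H\lesssim\int_{\epsilon\leq|\zeta|\leq\lambda\sqrt2}H\lesssim\int|\hat a|^2H=\|Q_a(\phi)\|_{L^2}^2.
\]
Corollary \ref{cor:mean}, applied to a Schwartz kernel with nonzero integral and spectrum in $B_\epsilon$, gives $\|\phi\|_{M^4}^4\lesssim\int_{B_\epsilon}H$. Thus \eqref{eq:lower} holds with $p=q=4$ and $m=1$, and Theorem \ref{thm:main} proves the claim.
\end{exmp}

\end{document}
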